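\documentclass[10pt]{amsart}
\usepackage{amscd, amsmath, amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Nq}{{\mathfrak A}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Cu}{{\mathcal C}}
\newcommand{\Lo}{{\mathcal L}}
\newcommand{\Ho}{{\mathcal O}}
\newcommand{\uk}{\underline{k}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Imm}{\operatorname{Imm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The homotopy type of spaces of embedded minimal surfaces and null curves}
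\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak homotopy type of the space of nonflat conformal minimal embeddings of an arbitrary open Riemann surface in $\R^n$ for $n\geq 6$: its inclusion in the space of all smooth embeddings is a weak equivalence. For null curves and for holomorphic curves in $\C^n$, $n \geq 3$, we identify the space of embeddings as a homotopy pullback of the corresponding space of immersions and the space of smooth embeddings. These results hold with approximation on Runge domains and give an approximate isotopy extension theorem. The proof cuts the surface along many parallel strips and rests on a vanishing line for the resulting cubical diagram.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider three spaces of embeddings of an open Riemann surface $M$: nonflat conformal minimal embeddings in $\R^n$, nonflat holomorphic null embeddings in $\C^n$, and all holomorphic embeddings in $\C^n$. The complex structure of $M$ is fixed and its topology is arbitrary. As in \cite{AF14}, an embedding is an injective immersion.

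The corresponding spaces of immersions are understood. Answering questions of Alarc\'on and Forstneri\v c \cite{AF18}, Forstneri\v c and L\'arusson \cite{FL} proved that each is weakly equivalent to a space of continuous maps, from $M$ to the punctured null quadric or to $\C^n\setminus 0$. For embeddings, what is known is existence and density. This is due to Alarc\'on and Forstneri\v c for null curves in $\C^n$, $n\geq 3$ \cite{AF14}, and to Alarc\'on, Forstneri\v c and L\'opez for minimal surfaces in $\R^n$, $n \geq 5$ \cite{AFL}. Those proofs use general position. In a target of real dimension $d$, a family with $d-4$ parameters has double points which no small perturbation removes. In $\C^3$, general position therefore does not determine even the fundamental group of the space of embeddings.

We determine all three homotopy types whenever $d\geq 6$. Our main result, Theorem~\ref{T:main}, says that in each case the square of inclusions
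\[
\begin{CD}
\{\text{embeddings of the given kind}\} @>>> \{\text{smooth embeddings}\}\\
@VVV @VVV\\
\{\text{immersions of the given kind}\} @>>> \{\text{smooth immersions}\}
\end{CD}
\]
is homotopy cartesian. For $n\geq 6$, it follows that nonflat conformal minimal embeddings $M\to\R^n$ have the weak homotopy type of all smooth embeddings (Corollary~\ref{C:min}). For holomorphic curves and null curves the theorem covers every $n\geq 3$. We also prove that an isotopy of a Runge piece of an embedded surface, through surfaces of the same kind, can be approximated by such isotopies of the whole surface (Corollary~\ref{C:isotopy}). Our method does not reach minimal surfaces in $\R^5$.

The topological tool is Goodwillie's cutting method \cite{GKW}, which we use in the form described for knots by Sinha \cite[Section 3]{Sin}. Our vanishing line uses the observation that one double point involves at most two strips. The same count gives the lower vanishing line in \cite[Section 7]{Sin}, and it is closely related to Vassiliev's estimates for discriminants \cite{Vas}. In the smooth category the cutting method relies on isotopy extension, which is not available to us at the outset. The analytic tools are the period-dominating sprays of \cite{AF14, AFL} and their parametric use in \cite{FL}.

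Families of minimal surfaces have been studied in several other directions. Alarc\'on and L\'arusson \cite{AL} extended the results of \cite{FL} to complete immersions. Forstneri\v c \cite{For} constructed families of immersions with varying complex structure. Alarc\'on and Forstneri\v c \cite{AF26} made such families proper and asked what can be said about families of embeddings. We do not impose properness or vary the complex structure. To our knowledge, the homotopy type of none of the three embedding spaces has been determined before.

\subsection{Definitions and conventions}

Let $M$ be a connected open Riemann surface and $\theta$ a nowhere vanishing holomorphic $1$-form on it. Let $\Nq=\{z\in\C^n\setminus 0 : \sum z_j^2=0\}$. We treat three cases together:
\begin{itemize}
\item[(M)] $A=\Nq$, $V=\R^n$, $\pi=\operatorname{Re}$, with $n\geq 6$;
\item[(N)] $A=\Nq$, $V=\C^n$, $\pi=\operatorname{id}$, with $n\geq 3$;
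\item[(H)] $A=\C^n\setminus 0$, $V=\C^n$, $\pi=\operatorname{id}$, with $n\geq 3$.
\end{itemize}
Thus $d=\dim_\R V\geq 6$. Let $\g$ be the Lie algebra of $\C^*\cdot SO_n(\C)$ in the first two cases and of $GL_n(\C)$ in the third. Then $T_zA=\g z$ for all $z\in A$.

\begin{definition}
A map $u$ from an open subset of $M$ to $V$ is directed if $du=\pi(f\theta)$ for a holomorphic map $f$ with values in $A$. When $A=\Nq$ we also require $u$ to be nonflat, meaning that $f$ sends no component into a line.
\end{definition}

The directed maps are, respectively, the nonflat conformal minimal immersions, the nonflat null curves and the holomorphic immersions. The class is preserved by translations of $V$ and by locally biholomorphic changes of variable. Since $T_z\Nq=z^\perp$, the identity theorem shows that the spaces $\g f(x)$ span $\C^n$ as $x$ runs over any arc.

Let $I$ be the space of smooth immersions $M\to V$ with the weak $C^\infty$ topology, and let $X\subset I$ be the subspace of directed maps. On $X$ this is the compact-open topology. For $\Y\subset I$ and $T\subset M$, we write $\Y_T$ for the set of members of $\Y$ which are injective on $T$. So $X_M$ and $I_M$ are the spaces of directed and of smooth embeddings.

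A \emph{domain} is a compact smoothly bounded submanifold of $M$ of codimension zero, possibly empty or disconnected. A compact set is \emph{Runge} if no component of its complement is relatively compact. The Mergelyan--Bishop theorem \cite{Bis} says that a continuous function on a Runge set, holomorphic in its interior, is a uniform limit of members of $\Ho(M)$. For a domain $K$, a subset of $X$ or $I$ is \emph{$K$-open} if it is the preimage of an open subset of $C^1(K,V)$. For example, $X_T$ and $I_T$ are $K$-open when $T\subset K$ is compact.

We use two classical fibration theorems for maps of surfaces into $V$. Restriction of smooth immersions to a domain is a Serre fibration \cite{Hir}. Restriction of smooth embeddings from a compact manifold to a compact submanifold is a fiber bundle \cite{Pal}.

A pair of spaces is $m$-connected if every map into it from $(D^i,\partial D^i)$, $i\leq m$, is homotopic through maps of pairs to a map into the subspace. Its relative homology, with any local coefficients, then vanishes through degree $m$.

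\section{A heuristic account of the argument}

An open surface can be shrunk into a thin neighborhood of a graph, so the homotopy theory of its smooth embeddings is essentially that of embedded graphs. This reduction is closed to us, because shrinking changes the complex structure. Discs are the exception, since a disc shrinks to a point through holomorphic maps. Directed and smooth embeddings of a disjoint union of discs are therefore easy to compare.

To reach discs we cut. Choose $k$ parallel strips across a handle, and allow double points in any chosen subset of them. This gives a $k$-dimensional cube of spaces. Every vertex except the initial one concerns a simpler surface. The initial vertex fails to be determined by the others only because of maps which have double points in every strip. Such a map has at least $k/2$ double points, each costing two parameters. The choice of which strip to remove at each double point contributes one further degree. The failure thus begins in degree $3k/2$, while passing from the cube to its initial vertex loses only $k$ degrees. As $k$ grows, all of the homology is recovered.

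Two more points need attention. When $d=6$ the maps with a double point have codimension two, so the fundamental group requires its own argument. And to exhaust $M$ we must deform embeddings of a large domain while barely moving a smaller one. We obtain this control by making the comparison over every open set of embeddings of the smaller domain.

\section{Approximation and general position for directed maps}

This section contains the analysis we need. The methods are those of \cite{AF14, AFL, FL}. We give proofs because we need the statements in a particular relative form.

\subsection{Lifting homotopies}

\begin{proposition}\label{P:lift}
Let $(P,Q)$ be a finite polyhedral pair, let $R=(P\times 0)\cup(Q\times[0,1])$, and let $B$ be a Runge domain. Suppose given continuous families $u_p\in X$, $p\in P$, and $v_{p,t}$, $t\in[0,1]$, where the $v_{p,t}$ are directed maps on a neighborhood $U$ of $B$ and $v_{p,t}=u_p|_U$ for $(p,t)\in R$. Then for every $\varepsilon>0$ there is a continuous family $u_{p,t}\in X$ with $u_{p,t}=u_p$ on $R$ and $\|u_{p,t}-v_{p,t}\|_{C^1(B)}<\varepsilon$.

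The same holds with smooth immersions in place of directed maps.
\end{proposition}

The smooth case follows from the fibration theorem for immersions. The directed case uses two lemmas.

\begin{lemma}\label{L:periods}
Let $\Gamma\subset M$ be a finite Runge graph with piecewise smooth edges, and let $g\colon\Gamma\to A$ be continuous. Suppose that each edge contains an arc along which the spaces $\g g(x)$ span $\C^n$. Then the map $\xi\mapsto(\int_e \xi g\,\theta)_e$, from $\Ho(M,\g)$ to the product of one copy of $\C^n$ for each edge $e$, is surjective.
\end{lemma}

\begin{proof}
A linear form which kills $\int_e\xi g\,\theta$ for every continuous $\xi$ supported inside the given arc kills each $\g g(x)$ along that arc, so it is zero. Thus continuous $\xi$ realize all values. By the Mergelyan--Bishop theorem the image of $\Ho(M,\g)$ is dense, hence is everything.
\end{proof}

The second lemma is Gromov's convex integration lemma with parameters. For $\Nq$ it is \cite[Lemma 3.1]{FL}. The proof there reduces it to the case of a connected open set with convex hull $\C^n$ \cite[Theorem 3.4]{Spr}, which covers $\C^n\setminus0$.

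\begin{lemma}\label{L:convex}
Let $\sigma_y\colon[0,1]\to A$ and $\alpha_y\in\C^n$ be continuous families over a compact polyhedron, with $\alpha_y=\int\sigma_y$ on a subpolyhedron. For every $\delta>0$ there is a continuous family of paths $\sigma'_y$ in $A$, with the same endpoints as $\sigma_y$ and equal to $\sigma_y$ on the subpolyhedron, such that $|\int\sigma_y'-\alpha_y|<\delta$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:lift}]
We may assume $B\neq\emptyset$. It suffices to construct $u_{p,t}$ near a given connected Runge domain $B'$ with $B\subset\Int B'$. Repeating this along an exhaustion of $M$, with rapidly decreasing errors, then gives a limit in $X$.

Write $du_p=\pi(f_p\theta)$ and $dv_{p,t}=\pi(g_{p,t}\theta)$. We often omit the parameters. As $B$ is Runge, $B'$ deformation retracts onto a Runge set $E$ which is the union of $B$ and finitely many disjoint arcs $\beta$ attached at their endpoints.

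\emph{Step 1: extending $g$ over the arcs.} On each $\beta$, keep $g$ on short initial and final segments lying in $U$. Extend it over the middle segment so that $g_{p,t}=f_p$ on $R$, using the homotopy extension property. We want $\pi\int_\beta g\theta$ to equal the difference of the values of $v$ at the ends of $\beta$. This already holds on $R$.

Consider replacing $g$ by $e^\eta g$, where $\eta\colon\beta\to\g$ is supported inside the initial segment. The derivative of the integral with respect to $\eta$ is surjective, as in Lemma~\ref{L:periods}. By compactness, one finite-dimensional space of such $\eta$ gives surjectivity for all $(p,t)$. By the implicit function theorem with parameters, there is a $\delta>0$ such that any error smaller than $\delta$ can be removed in this way, with $\eta$ continuous in $(p,t)$ and zero where the error is zero. The number $\delta$ depends only on $g$ along the initial segment. Lemma~\ref{L:convex}, applied to the middle segment, makes the error smaller than $\delta$. So we obtain the desired equality.

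\emph{Step 2: approximating $g$.} Choose $\lambda\colon E\to\C^n$, continuous in all variables and holomorphic near $B$, with $\lambda^Tg=1$. For one value of $(p,t)$ it exists by Cartan's Theorem B near $B$ and by convexity along the arcs. For nearby values we divide by $\lambda^Tg$, and we patch by a partition of unity in $(p,t)$.

For $z\in T_gA$ put $s(z)=z\lambda^T$ in case (H), and $s(z)=z\lambda^T-\lambda z^T$ otherwise. Then $s(z)\in\g$ and $s(z)g=z$. Hence each point of $A$ near $g$ is $e^{s(z)}g$ for a unique small $z$, which depends holomorphically on that point, on $g$ and on $\lambda$. Subdividing the $t$-interval finely, we can therefore write
\[
g_{p,t}=e^{\xi^m_{p,t}}\cdots e^{\xi^1_{p,t}}f_p \quad\text{on } E.
\]
Here the $\xi^j\colon E\to\g$ are continuous in all variables, holomorphic in $\Int B$, and zero on $R$. By the Mergelyan--Bishop theorem and a partition of unity in $(p,t)$, each $\xi^j$ is approximated on $E$ by families in $\Ho(M,\g)$ which vanish on $R$. So $g$ is approximated uniformly on $E$ by families of holomorphic maps $f'\colon M\to A$ equal to $f_p$ on $R$.

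\emph{Step 3: correcting the periods.} The set $E$ deformation retracts onto a Runge graph $\Gamma$ whose vertices lie in $B$ and whose edges are the arcs $\beta$ and arcs in $B$. Lemma~\ref{L:periods} applies to $g$, using the final segment of each $\beta$. By compactness there is a finite-dimensional subspace of $\Ho(M,\g)$ on which $w\mapsto(\int_e e^wg\theta)_e$ is a submersion at $0$ for all $(p,t)$. If $f'$ is close enough to $g$, we can solve
\[
\int_e e^wf'\theta=\int_e g\theta\qquad\text{for all edges }e,
\]
with $w$ small, continuous in $(p,t)$, and zero on $R$. The image under $\pi$ of the right side is the increment of $v$ along $e$. Hence $\pi(e^wf'\theta)$ is exact near $B'$ and has a primitive which agrees with $v$ at every vertex. This primitive equals $u_p$ on $R$ and is $C^1$-close to $v$ on $B$. In particular it is nonflat when $A=\Nq$.
\end{proof}

\subsection{Generic families}

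Let $N$ be a nonempty connected Runge domain. Let $X(N)$ be the space of $C^1$ maps $N\to V$ which are immersions and are directed in the interior. By \cite[Theorem 2.3(b)]{AF14} and \cite[Theorem 3.1(b)]{AFL}, this is a Banach manifold. It is the product of $V$ with the set of admissible derivatives $f$, and that set is cut out transversally by the period conditions.

\begin{definition}
Let $P$ be a compact manifold, possibly with corners. A family $(u_p)_{p\in P}$ is generic over $N$ if it is smooth and has the following property. For every forest with $m$ vertices and $e$ edges, the map
\[
(p,x_1,\dots,x_m)\mapsto \big(u_p(x_i)-u_p(x_j)\big)_{ij\text{ an edge}}\in V^e,
\]
defined for distinct $x_i\in\Int N$, is transverse to $0$, and so are its restrictions to the faces of $P$.
\end{definition}

\begin{lemma}\label{L:generic}
Any continuous family in $X(N)$ or in $I$ can be made generic over $N$ by an arbitrarily small homotopy. The homotopy can be taken stationary on a closed set near which the family is already generic.
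\end{lemma}

\begin{proof}
For $I$ this is the multijet transversality theorem. Its usual proof uses charts, cutoff functions on $P$, Sard's theorem and Baire's theorem. That proof applies to $X(N)$ once we know that evaluation $X(N)\to V^m$ at distinct interior points is a submersion.

To see this, choose a graph $\Gamma\subset\Int N$ onto which $N$ deformation retracts, with the points among its vertices. Prescribe a vector of $V$ at each vertex. Let $du=\pi(f\theta)$. By Lemma~\ref{L:periods} there is a $\xi$ such that $\pi\int_e\xi f\theta$ is the prescribed increment along each edge. Then $\pi(\xi f\theta)$ is exact on $N$, and one of its primitives is a tangent vector to $X(N)$ at $u$ with the prescribed values.
\end{proof}

\begin{definition}
For a domain $L$, let $\Sigma_e\subset C^1(L,V)$ be the set of maps $u$ for which some finite $F\subset L$ satisfies $\#F-\#u(F)\geq e$.
\end{definition}

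A map in $\Sigma_e$ solves the equations of a forest with $e$ edges and $m\leq 2e$ vertices. In a generic family these solutions form a manifold of dimension $\dim P+2m-de\leq\dim P-(d-4)e$. So if $L\subset\Int N$, a generic family with fewer than $(d-4)e$ parameters misses $\Sigma_e$.

\begin{corollary}\label{C:gp}
Let $O'\subset O$ be open subsets of $C^1(L,V)$ with $O\setminus O'\subset\Sigma_e$. Their preimages in $X$ form a $((d-4)e-1)$-connected pair, and so do their preimages in $I$.
\end{corollary}

\begin{proof}
Take a map of $(D^i,\partial D^i)$ into the pair, with $i<(d-4)e$. Choose $N$ with $L\subset\Int N$ and make the family generic over $N$. A small enough homotopy stays in $O$ and keeps the boundary in $O'$, and it ends in $O'$. In the directed case this homotopy is defined only on $N$. Proposition~\ref{P:lift}, with $Q=\emptyset$ and $B$ slightly smaller than $N$, approximates it by a homotopy in $X$ with the same three properties.
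\end{proof}

\section{Cutting and a vanishing line}

Let $\uk=\{1,\dots,k\}$ with $k\geq1$. A cube of chain complexes is a covariant functor $\Cu$ on the poset of subsets of $\uk$. Its total complex $\Tot\Cu$ is the sum of the $\Cu(S)$, shifted up by $k-\#S$, with the usual differential. The terms with $S\neq\emptyset$ form a subcomplex $\Tot^+\Cu$, so there is a natural exact sequence
\begin{equation}\label{E:tot}
H_{q+k}(\Tot\Cu)\longrightarrow H_q(\Cu(\emptyset))\longrightarrow H_{q+k-1}(\Tot^+\Cu).
\end{equation}

Fix a compact subset $T$ of a domain $L$, and disjoint relatively open subsets $J_1,\dots,J_k$ of $T$. Put $J_S=\bigcup_{i\in S}J_i$. Let $O_S\subset C^1(L,V)$ be the open set of immersions which are injective on $T\setminus J_S$.

\begin{definition}
A continuous map $\rho\colon W\to C^1(L,V)$ is in general position if the pair $(\rho^{-1}O,\rho^{-1}O')$ is $(2e-1)$-connected whenever $O'\subset O$ are open and $O\setminus O'\subset\Sigma_e$.
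\end{definition}

\begin{theorem}\label{T:vanish}
Let $\rho$ be in general position, let $W_S=\rho^{-1}O_S$, and let $\Lo$ be a local coefficient system on $W$. Then the total complex of the cube $S\mapsto C_*(W_S;\Lo)$ has no homology in degrees less than $3k/2$.
\end{theorem}

\begin{proof}
For $u\in O_{\uk}$, the family $\U(u)=\{S: u\in O_S\}$ is closed under enlarging $S$. List all nonempty families with this closure property as $\U_1,\U_2,\dots$, in order of nonincreasing cardinality. The set
\[
O^j=\{u\in O_{\uk}:\U(u)\in\{\U_1,\dots,\U_j\}\}=\bigcup_{i\leq j}\ \bigcap_{S\in\U_i}O_S
\]
is open. Put $W^j=\rho^{-1}O^j$, with $W^0=\emptyset$, and filter the cube by the spaces $W_S\cap W^j$. It suffices to prove the vanishing for each quotient of this finite filtration.

The $j$th quotient has the entry $C_*(W_S\cap W^j,W_S\cap W^{j-1};\Lo)$ at $S$. If $S\notin\U_j$, this is zero. If $S\in\U_j$, then $W_S\cap W^j$ and $W^{j-1}$ form an open cover of $W^j$. In that case the entry maps quasi-isomorphically to $C_*(W^j,W^{j-1};\Lo)$ by excision. So the total complex of the quotient is quasi-isomorphic to
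\begin{equation}\label{E:layer}
C_*(W^j,W^{j-1};\Lo)\otimes D,
\end{equation}
where $D$ has one generator of degree $k-\#S$ for each $S\in\U_j$. Thus $D$ is the augmented chain complex, shifted up by one, of the simplicial complex whose simplices are the complements of the members of $\U_j$.

We may assume that there is some $u\in O^j\setminus O^{j-1}$. A \emph{double pair} of $u$ is a pair of distinct points of $T$ with the same image. Every double pair meets $J_{\uk}$. Call $i$ \emph{forced} if some double pair has one point in $J_i$ and the other in $J_i$ or outside $J_{\uk}$. Let $G$ be the graph on the unforced indices which joins $i$ to $l$ if some double pair meets both $J_i$ and $J_l$. Then $S\in\U_j$ exactly when the complement of $S$ contains no forced index and no edge of $G$. In particular, the forced indices and the graph $G$ depend only on $\U_j$. Let $c$ be the number of components of $G$.

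The complex $D$ is a tensor product with one factor for each component of $G$. The factor for an isolated vertex is acyclic, so we may assume that there are no isolated vertices. Then $c\leq k/2$. Every factor is a free complex with no homology in degree zero. Hence $D$ is chain equivalent to a free complex concentrated in degrees at least $c$.

Now choose a double pair for each forced index, as in the definition, and one for each edge of a spanning forest of $G$. This gives $k-c$ pairs. Viewed as edges joining points of $T$, they contain no cycle. Indeed, the pair chosen for a forced $i$ is the only one which meets $J_i$, and the remaining pairs project to a forest in $G$. So $u\in\Sigma_{k-c}$. This holds for every $u\in O^j\setminus O^{j-1}$, so $(W^j,W^{j-1})$ is $(2(k-c)-1)$-connected. The homology of \eqref{E:layer} therefore lies in degrees at least
\[
2(k-c)+c=2k-c\geq 3k/2.\qedhere
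\]
\end{proof}

\section{Embeddings of compact domains}

Throughout this section $K$ is a Runge domain, possibly empty, and $\N\subset X_K$ is $K$-open.

\begin{definition}
For $K\subset T\subset M$, let $Z_T(K,\N)$, or simply $Z_T$, be the space of paths $\gamma\colon[0,1]\to I_K$ with $\gamma(0)\in\N$ and $\gamma(1)\in I_T$. This is the homotopy pullback of $\N\to I_K\leftarrow I_T$. We regard $\N_T$ as the subspace of constant paths.
\end{definition}

The maps $Z_T\to\N$ and $Z_K\to I_K$ given by the initial and final points are fibrations. Our goal in this section is the following comparison.

\begin{theorem}\label{T:compact}
If $L$ is a domain with $K\subset\Int L$, then $\N_L\to Z_L(K,\N)$ is a weak homotopy equivalence.
\end{theorem}

We first prove the analogous statement for discs. Cutting then gives an isomorphism on homology, and a separate argument handles fundamental groups.

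\subsection{The case of discs}

\begin{lemma}\label{L:discs}
Let $T$ be the disjoint union of $K$ and finitely many closed discs with piecewise smooth boundary. Then $\N_T\to Z_T$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Let $C$ consist of one interior point of each disc. Let $\Y$ be either $\N$ or $I_K$. Let $\E(\Y)$ be the space of pairs $(u,y)$, where $u\in\Y$ and $y\colon C\to V\setminus u(K)$ is injective. We claim that both maps
\[
\Y_T\longrightarrow\Y_{K\cup C}\longrightarrow\E(\Y)
\]
are weak equivalences, the second being $u\mapsto(u,u|_C)$. This suffices, because $\E(I_K)\to I_K$ is a fibration by the fibration theorem for embeddings, and $\E(\N)$ is its restriction over $\N$. In proving the claim we use that the disjoint union of $K$ and finitely many closed discs is Runge.

For the first map, take a family $u_p\in\Y_{K\cup C}$, $p\in D^i$, which lies in $\Y_T$ on $\partial D^i$. Enlarge the discs to open discs $\Delta$ so that the boundary family is still injective on their union with $K$. Identify each $\Delta$ conformally with the unit disc, with its point of $C$ at the origin. Define $v_{p,s}$ to be $u_p$ near $K$ and $z\mapsto u_p(sz)$ on each $\Delta$. Let $s$ decrease from $1$ to a small $s_0>0$.

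All of these maps are injective on $K\cup C$. They are injective on $T$ if $p\in\partial D^i$, and also if $s=s_0$, since the $u_p$ are immersions injective on $K\cup C$. They agree with $u_p$ on $K$. These conditions, and membership in $\Y$, survive approximation on a Runge neighborhood of $T$. So Proposition~\ref{P:lift} gives a homotopy of pairs which ends in $\Y_T$.

For the second map, take a family $(u_p,y_p)\in\E(\Y)$ with $y_p=u_p|_C$ on $\partial D^i$. Define $v_{p,t}$ to be $u_p$ near $K$ and $u_p+t(y_p(c)-u_p(c))$ near each $c\in C$. Apply Proposition~\ref{P:lift} with $Q=\partial D^i$. If the approximation is close, then $(u_{p,t},y_p)$ is a homotopy in $\E(\Y)$ and $u_{p,1}|_C$ is close to $y_p$. Moving $y_p$ linearly to $u_{p,1}|_C$ completes a deformation into $\Y_{K\cup C}$.
\end{proof}

\subsection{Passing from discs to domains}

Let $\Lo$ be any local system on $\N$, pulled back to the spaces $Z_T$ by the initial point. Put
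\[
\Cu_T(K,\N)=C_*(Z_T(K,\N),\N_T;\Lo).
\]

\begin{lemma}\label{L:inject}
Let $T\supset K$ be compact and let $J_1,\dots,J_k$ be disjoint relatively open subsets of $T$ which miss $K$. For the cube $\Cu(S)=\Cu_{T\setminus J_S}(K,\N)$, the map $H_q(\Cu(\emptyset))\to H_{q+k-1}(\Tot^+\Cu)$ is injective if $2q<k$.
\end{lemma}

\begin{proof}
Choose a domain $L\supset T$. The sets $\N$ and $I_K$ are $L$-open and $d-4\geq 2$. So by Corollary~\ref{C:gp} their restriction maps to $C^1(L,V)$ are in general position. The map $\gamma\mapsto\gamma(1)|_L$ on $Z_K$ is then also in general position, because pulling a pair back along a fibration does not lower its connectivity. Theorem~\ref{T:vanish} applies to both $\N$ and $Z_K$. Hence $\Tot\Cu$ has no homology in degrees below $3k/2$, and the lemma follows from \eqref{E:tot}.
\end{proof}

\begin{lemma}\label{L:disjoint}
If $T'\subset M\setminus K$ is a compact surface with piecewise smooth boundary, then $\Cu_{K\cup T'}(K,\N)$ is acyclic.
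\end{lemma}

\begin{proof}
We induct on the first Betti number of $T'$. If it is zero, then $T'$ is a union of discs and Lemma~\ref{L:discs} applies. Otherwise choose a properly embedded arc in $T'$ which does not separate its component. Let $J_1,\dots,J_k$ be thin open strips about $k$ parallel copies of it, with disjoint closures. For $S\neq\emptyset$ the surface $T'\setminus J_S$ has smaller first Betti number. So the complex $\Tot^+\Cu$ of Lemma~\ref{L:inject} is acyclic, and $H_q(\Cu(\emptyset))=0$ for $2q<k$. Since $k$ is arbitrary, the lemma follows.
\end{proof}

It remains to separate $K$ from the rest of $L$. Cutting parallel to $\partial K$ leaves a collar attached to $K$, so Lemma~\ref{L:disjoint} does not apply directly. We avoid this difficulty by choosing the cuts after choosing a homology class.

\begin{lemma}\label{L:homology}
If $L$ is a domain with $K\subset\Int L$, then $\Cu_L(K,\N)$ is acyclic.
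\end{lemma}

\begin{proof}
By Lemma~\ref{L:disjoint} we may assume $K\neq\emptyset$. For small $r>0$ let $K(r)\subset\Int L$ be the Runge domain obtained by adding to $K$ a collar of width $r$. The set $\N_{K(r)}$ is $K(r)$-open.

Let $z$ be a $q$-cycle of $\Cu_L(K,\N)$. The immersions which occur along the paths in the support of $z$ form a compact subset of $I_K$. They are therefore all injective on $K(r)$ for some $r>0$. So $z$ comes from a cycle of $\Cu_L(K(r),\N_{K(r)})$.

Choose $k>2q$ and numbers $0<a_1<b_1<\dots<a_k<b_k<r$. Let $J_i=\Int K(b_i)\setminus K(a_i)$. Put $a(S)=a_{\min S}$ for $S\neq\emptyset$, and $a(\emptyset)=r$. As $a(S)$ does not increase when $S$ grows, the complexes
\[
\Cu'(S)=\Cu_{L\setminus J_S}\big(K(a(S)),\,\N_{K(a(S))}\big)
\]
form a cube. It maps by inclusions to the cube $\Cu$ of Lemma~\ref{L:inject} with $T=L$.

For $S\neq\emptyset$, the set $L\setminus J_S$ is the disjoint union of $K(a(S))$ and a compact surface. Hence $\Cu'(S)$ is acyclic by Lemma~\ref{L:disjoint}, and so is $\Tot^+\Cu'$. Since $z$ comes from $\Cu'(\emptyset)$, its image in the homology of $\Tot^+\Cu$ is zero. By Lemma~\ref{L:inject}, $z$ is a boundary.
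\end{proof}

\subsection{The fundamental group}

\begin{lemma}\label{L:pi1}
If $L$ is a domain with $K\subset\Int L$, then the pairs $(\N,\N_L)$ and $(I_K,I_L)$ are $2$-connected.
\end{lemma}

\begin{proof}
By Corollary~\ref{C:gp} with $e=1$, they are $(d-5)$-connected. So it remains to treat $d=6$ and a map $g\colon(D^2,\partial D^2)\to(\N,\N_L)$. The proof for $I_K$ is the same.

Choose a domain $L^+$ with $L\subset\Int L^+$. We work with directed maps defined on a neighborhood of $L^+$, which we shrink each time we apply Lemma~\ref{L:generic}. Proposition~\ref{P:lift} is available with this neighborhood in place of $M$. A final application of it converts the deformation of $g$ constructed below into one defined on $M$.

Make $g$ generic. Only finitely many $g(w)$ then fail to be injective on $L^+$. Each of these has exactly one double pair in $L^+$, and by transversality the two tangent planes there meet only in $0$. It suffices to deform the restriction of $g$ to a small disc about each $w$ with $g(w)\notin\N_L$. So assume that $g(w)$ is injective on $L^+$ for $w\neq0$, and that the only double pair of $g(0)$ in $L^+$ is $\{a,b\}\subset L$. Since $g(0)$ is injective on $K$, we may assume $b\notin K$.

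Choose a Runge domain $B_0\subset\Int L^+$ which contains $K\cup\{a\}$ in its interior and misses $b$. The component of $b$ in $M\setminus B_0$ is not relatively compact. So there is an open disc $\Delta\subset\Int L^+\setminus B_0$ which contains $b$ and a point $c\notin L$. Choose a path $\varphi_t$ of conformal automorphisms of $\Delta$, equal to the identity for small $t$, with $\varphi_1(c)=b$. Let $\Delta_0\subset\Delta$ be a closed disc whose interior contains the path $b_t=\varphi_t^{-1}(b)$.

Define $v_{w,t}$ to be $g(w)$ near $B_0$ and $g(w)\circ\varphi_t$ on $\Delta$. Its only double pairs in the Runge domain $B_0\cup\Delta_0$ are the pairs $(a,b_t)$ at $w=0$, and there the tangent planes meet only in $0$. By Proposition~\ref{P:lift} and Lemma~\ref{L:generic}, we can approximate $v_{w,t}$ on $B_0\cup\Delta_0$ by a generic family $u_{w,t}$, defined near $L^+$ and equal to $g(w)$ for small $t$. We make the approximation close enough that each $u_{w,t}$ satisfies the open condition defining $\N$.

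The solutions of $u_{w,t}(x)=u_{w,t}(y)$ with $(x,y)\in B_0\times\Delta_0$ lie near the points $(0,t,a,b_t)$, and their tangent planes still meet only in $0$. They form a compact $1$-manifold whose boundary lies over $t\in\{0,1\}$, with exactly one point over $t=0$. The component $\alpha$ through that point is thus an arc which ends over $t=1$. At that end $y$ is near $c$, so $y\notin L$.

Let $\bar\alpha$ be the projection of $\alpha$ to $D^2\times[0,1]$. The projection is an immersion, by the condition on tangent planes. A generic family with three parameters misses $\Sigma_2$. So the projection is injective, and over $\bar\alpha$ there are no double pairs in $L^+$ other than those on $\alpha$.

The double pairs in $L$, taken over all $(w,t)$, form a compact set, because the $u_{w,t}$ are uniformly locally injective. Those on $\alpha$ form an open subset of it. The others therefore project to a compact set disjoint from $\bar\alpha$. On a thin tubular neighborhood of $\bar\alpha$, the map $u_{w,t}$ is consequently injective on $L$ off the core $\bar\alpha$, and on the whole end disc at $t=1$. This tube is a homotopy of pairs from the restriction of $g$ to a small disc about $0$ to a family which is injective on $L$.
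\end{proof}

\subsection{Completing the comparison}

\begin{proof}[Proof of Theorem~\ref{T:compact}]
The fibers of $Z_L\to\N$ are homotopy fibers of $I_L\to I_K$, which are simply connected by Lemma~\ref{L:pi1}. By the same lemma, $\N_L\to\N$ induces an equivalence of fundamental groupoids. Hence so does $\N_L\to Z_L$, and every local system on $Z_L$ is pulled back from $\N$. By Lemma~\ref{L:homology}, the map $\N_L\to Z_L$ is an isomorphism on homology with all local coefficients. It is therefore a weak equivalence.
\end{proof}

\section{The spaces of embeddings}

We now pass from compact domains to all of $M$.

\begin{theorem}\label{T:main}
In each of the cases \textup{(M)}, \textup{(N)} and \textup{(H)}, the square
\[
\begin{CD}
X_M @>>> I_M\\
@VVV @VVV\\
X @>>> I
\end{CD}
\]
is homotopy cartesian. More generally, if $K$ is a Runge domain and $\N\subset X_K$ is $K$-open, then $\N_M\to Z_M(K,\N)$ is a weak homotopy equivalence.
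\end{theorem}

The first assertion is the case $K=\emptyset$ of the second. The proof uses the freedom to vary $\N$ in Theorem~\ref{T:compact}.

\begin{lemma}\label{L:control}
Let $K$ be a Runge domain and $L$ a domain with $K\subset\Int L$. Let $(P,Q)$ and $R$ be as in Proposition~\ref{P:lift}, and let $h\colon P\times[0,1]\to X_K$ send $R$ into $X_L$. For every $\varepsilon>0$, the map $h$ is homotopic relative to $R$ to a map into $X_L$, through maps into $X_K$ which stay within $\varepsilon$ of $h$ in $C^1(K)$.
\end{lemma}

\begin{proof}
Lift $h$ along the fibration $Z_L(K,X_K)\to X_K$, using constant paths over $R$. Triangulate $P\times[0,1]$, with $R$ a subcomplex, so that each $h(\sigma)$ has diameter less than $\varepsilon/2$ in $C^1(K)$. Let $\N^\sigma\subset X_K$ be the $K$-open set of maps at distance less than $\varepsilon/2$ from $h(\sigma)$. Then $\N^\tau\subset\N^\sigma$ for every face $\tau$ of $\sigma$, and the lift sends $\sigma$ into $Z_L(K,\N^\sigma)$.

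By Theorem~\ref{T:compact} and induction over skeleta, we can deform the lift relative to $R$ into the constant paths, keeping each $\sigma$ in $Z_L(K,\N^\sigma)$. Projecting this deformation to $X_K$ gives the required homotopy.
\end{proof}

Given $K$ and $\N$ as in Theorem~\ref{T:main}, exhaust $M$ by connected Runge domains $K_j$ with $K\subset\Int K_1$ and $K_j\subset\Int K_{j+1}$.

\begin{lemma}\label{L:limit}
The map $\N_M\to\holim_j\N_{K_j}$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
A point of the homotopy limit consists of points $x_j\in\N_{K_j}$ and paths $h_j$ in $\N_{K_j}$ from $x_j$ to $x_{j+1}$. The space $\N_M$ is included as the constant data. Take a family of such data over $D^i$ which lies in $\N_M$ over $\partial D^i$. All constructions below are made in families and are stationary over $\partial D^i$.

We inductively construct points $x_j'$ and paths $g_j$ in $\N_{K_j}$ from $x_j$ to $x_j'$. Let $g_1$ be constant. Given $g_j$, apply Lemma~\ref{L:control}, with the domains $K_j\subset K_{j+1}$ and a small $\varepsilon_j$, to the path from $x_{j+1}$ to $x_j'$ formed by the reverse of $h_j$ followed by $g_j$. The deformed path is $g_{j+1}$. The track of its endpoint is a path $h_j'$ from $x_j'$ to $x_{j+1}'$, which stays within $\varepsilon_j$ of $x_j'$ in $C^1(K_j)$. The deformation itself fills the square with sides $h_j$, $g_{j+1}$, $g_j$, $h_j'$ inside $\N_{K_j}$. So the family $(x_j,h_j)$ is homotopic to the family $(x_j',h_j')$.

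By compactness there is a number $0<\delta_j<1$ with the following property. A $C^1$ map within $\delta_j$ of a member of the family $x_j'$ on $K_j$ is an embedding of $K_j$, satisfies the open condition defining $\N$, and is nonflat when $A=\Nq$. Choose $\varepsilon_j<2^{-j}\min(\delta_1,\dots,\delta_j)$. Then the concatenation of the $h_j'$ converges on compact subsets of $M$, uniformly over $D^i$, to a family in $\N_M$.

The concatenation therefore extends to a family of paths $r\colon[1,\infty]\to\N$ with $r(s)\in\N_{K_j}$ for $s\geq j$. The paths $s\mapsto r(s/(1-\tau))$, for $0\leq\tau\leq1$, deform it to the constant data $r(\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Consider the commutative square
\[
\begin{CD}
\N_M @>>> Z_M(K,\N)\\
@VVV @VVV\\
\holim_j\N_{K_j} @>>> \holim_j Z_{K_j}(K,\N).
\end{CD}
\]
The left map is a weak equivalence by Lemma~\ref{L:limit}, and the bottom map is one by Theorem~\ref{T:compact}. Homotopy limits commute with homotopy pullbacks. So the right map is a weak equivalence provided that $I_M\to\holim_j I_{K_j}$ is one.

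To check this, write $\Emb$ and $\Imm$ for spaces of smooth embeddings and immersions into $V$. The space $I_{K_j}$ is the pullback of $\Emb(K_j)\to\Imm(K_j)$ along the fibration $I\to\Imm(K_j)$, so it is a homotopy pullback. The spaces $\Emb(K_j)$ and $\Imm(K_j)$ form towers of fibrations with limits $I_M$ and $I$. Hence $\holim_jI_{K_j}$ is the homotopy pullback of $I_M\to I\leftarrow I$, as required.
\end{proof}

We combine this theorem with the result of Forstneri\v c and L\'arusson \cite[Corollary 1.3 and Theorem 1.4]{FL}, which says that in all three cases the map $u\mapsto f$ is a weak equivalence from $X$ to the space of continuous maps $M\to A$.

\begin{corollary}\label{C:min}
For every open Riemann surface $M$ and every $n\geq6$, the inclusion of the space of nonflat conformal minimal embeddings $M\to\R^n$ in the space of smooth embeddings is a weak homotopy equivalence. In particular, its weak homotopy type does not depend on the complex structure of $M$.
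\end{corollary}

\begin{proof}
Trivialize $TM$ by $\theta$. By the Smale--Hirsch theorem \cite{Hir}, the differential gives a weak equivalence from $I$ to the space of maps from $M$ to the real linear injections $\C\to\R^n$. The map $z\mapsto(\zeta\mapsto\operatorname{Re}(\zeta z))$ identifies $\Nq$ with the conformal injections, whose inclusion among all injections is a homotopy equivalence. So $X\to I$ is a weak equivalence. By Theorem~\ref{T:main}, so is $X_M\to I_M$.
\end{proof}

\begin{corollary}
In all three cases the inclusion $X_M\to X$ is $(d-3)$-connected. The space $X_M$ is $(n-4)$-connected in case \textup{(M)} and $(2n-4)$-connected in case \textup{(H)}. The isotopy classes of nonflat embedded null curves $M\to\C^3$ correspond bijectively to $H^1(M;\Z/2)$.
\end{corollary}

\begin{proof}
Shrink the $K_j$ onto nested graphs. Double points of a graph in $V$ have codimension $d-2$, so general position shows that $I_{K_1}\to I$ and each $I_{K_{j+1}}\to I_{K_j}$ are $(d-3)$-connected. The same then holds for $I_M\to I$, and by Theorem~\ref{T:main} for $X_M\to X$. The remaining statements follow because $M$ is homotopy equivalent to a graph, $\C^n\setminus0\simeq S^{2n-1}$, and $\Nq$ is homotopy equivalent to the Stiefel manifold of $2$-frames in $\R^n$. That manifold is $(n-3)$-connected, and for $n=3$ it has fundamental group $\Z/2$.
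\end{proof}

\begin{corollary}\label{C:isotopy}
In Proposition~\ref{P:lift}, suppose that every $u_p$ is a directed embedding of $M$ and every $v_{p,t}$ is injective on $B$. Then every $u_{p,t}$ can be chosen to be a directed embedding of $M$.
\end{corollary}

\begin{proof}
Proposition~\ref{P:lift} gives a family in $X_B$ which lies in $X_M$ over $R$. With Theorem~\ref{T:main} in place of Theorem~\ref{T:compact}, the proof of Lemma~\ref{L:control} applies with $K=B$ and $L=M$.
\end{proof}

\medskip

We close with two remarks. By Theorem~\ref{T:main}, each homotopy fiber of $X_M\to X$ is a space of smooth embeddings modulo immersions. An open surface has handles of index at most one, so the convergence theorems of embedding calculus \cite{GW, GK} apply to it. The models built from configuration spaces in that theory thus describe spaces of embedded minimal surfaces and null curves as well.

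For minimal surfaces in $\R^5$, a double point costs one parameter instead of two. The bound in Theorem~\ref{T:vanish} then becomes $(k-c)+c=k$, which gives no range in \eqref{E:tot}. We do not know whether Corollary~\ref{C:min} holds for $n=5$.

\begin{thebibliography}{99}

\bibitem{AF14} A.~Alarc\'on and F.~Forstneri\v c, \emph{Null curves and directed immersions of open Riemann surfaces}, Invent. Math. 196 (2014), 733--771.

\bibitem{AF18} A.~Alarc\'on and F.~Forstneri\v c, \emph{Every conformal minimal surface in $\R^3$ is isotopic to the real part of a holomorphic null curve}, J. Reine Angew. Math. 740 (2018), 77--109.

\bibitem{AF26} A.~Alarc\'on and F.~Forstneri\v c, \emph{Families of proper minimal surfaces}, arXiv:2605.19883.

\bibitem{AFL} A.~Alarc\'on, F.~Forstneri\v c and F.~J.~L\'opez, \emph{Embedded minimal surfaces in $\R^n$}, Math. Z. 283 (2016), 1--24.

\bibitem{AL} A.~Alarc\'on and F.~L\'arusson, \emph{A strong parametric h-principle for complete minimal surfaces}, J. Geom. Anal. 35 (2025), arXiv:2106.03495.

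\bibitem{Bis} E.~Bishop, \emph{Subalgebras of functions on a Riemann surface}, Pacific J. Math. 8 (1958), 29--50.

\bibitem{For} F.~Forstneri\v c, \emph{Runge and Mergelyan theorems on families of open Riemann surfaces}, arXiv:2412.04608.

\bibitem{FL} F.~Forstneri\v c and F.~L\'arusson, \emph{The parametric h-principle for minimal surfaces in $\R^n$ and null curves in $\C^n$}, Comm. Anal. Geom. 27 (2019), 1--45.

\bibitem{GK} T.~Goodwillie and J.~Klein, \emph{Multiple disjunction for spaces of smooth embeddings}, J. Topol. 8 (2015), 651--674.

\bibitem{GKW} T.~Goodwillie, J.~Klein and M.~Weiss, \emph{Spaces of smooth embeddings, disjunction and surgery}, in Surveys on surgery theory, Vol.~2, Ann. of Math. Stud. 149, Princeton Univ. Press, 2001, 221--284.

\bibitem{GW} T.~Goodwillie and M.~Weiss, \emph{Embeddings from the point of view of immersion theory II}, Geom. Topol. 3 (1999), 103--118.

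\bibitem{Hir} M.~Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. 93 (1959), 242--276.

\bibitem{Pal} R.~Palais, \emph{Local triviality of the restriction map for embeddings}, Comment. Math. Helv. 34 (1960), 305--312.

\bibitem{Sin} D.~Sinha, \emph{The topology of spaces of knots: cosimplicial models}, Amer. J. Math. 131 (2009), 945--980.

\bibitem{Spr} D.~Spring, \emph{Convex integration theory}, Monographs in Mathematics 92, Birkh\"auser, 1998.

\bibitem{Vas} V.~Vassiliev, \emph{Complements of discriminants of smooth maps: topology and applications}, Transl. Math. Monogr. 98, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
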